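\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator{\Out}{Out}

\title{Gluing covers and the fibers of the period mapping on outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The period mapping sends a marked metric graph to an inner product on its first homology. Bregman and Fullarton proved that the components of its fibers in Torelli space are aspherical and $\pi_1$-injective. We give a short proof, by explicitly contracting each component of a fiber in outer space. The contraction glues finitely many covers of a graph along a ball, and then shrinks the radius of the ball. It relies on no earlier contractibility theorem, not even the one for outer space itself.
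\end{abstract}

\section{Introduction}

The edge lengths of a metric graph $\G$ determine an inner product on $H_1(\G,\R)$. Recording this inner product up to scale defines a map $\widehat\Phi$ on Culler--Vogtmann's outer space $CV_n$. The map only sees the marking of $\G$ on homology, so it descends to the \emph{period mapping} $\Phi$ on Torelli space $\calT_n$. This paper gives a new proof of the following result, which is Theorem A of \cite{BF}.

\begin{maintheorem}[Bregman--Fullarton]\label{main}
Let $D$ be a connected component of a fiber of $\Phi$. Then $D$ is aspherical, and its inclusion in $\calT_n$ induces an injection $\pi_1(D)\to\pi_1(\calT_n)$.
\end{maintheorem}

We work in outer space, and show that each component of a fiber of $\widehat\Phi$ is contractible. The blocks of the graphs in such a component carry a fixed decomposition $F_n=A_1*\dots*A_k$. Given one of these graphs $\G$, take its covers corresponding to the $A_i$, and glue them along the images of a ball of radius $t$ in the universal cover. The result is $\G$ when $t=\infty$, and a wedge of the covers when $t=0$. Distinct blocks never come to share an edge, since they share none in $\G$, so the inner product does not depend on $t$. After the wedge points are slid to standard positions, all the graphs lie in one convex subset of the fiber.

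Before \cite{BF}, Baker \cite{Bak} had computed the fibers in rank 3, and Caporaso--Viviani \cite{CaVi} had treated unmarked graphs. Bregman and Fullarton exhibit $D$ as a quasi-fibration whose fibers are configuration spaces of wedges. They prove these spaces aspherical by combining Culler--Vogtmann's contractibility theorem for minimal subcomplexes \cite{CV}, a retraction of Collins \cite{Col}, a second retraction of their own, and Quillen's poset lemma. The gluing above replaces all of these steps. We retain their idea of decomposing a graph along separating vertices and pairs of edges, and prove what we need about it in Section~\ref{decomp}. Their results on hyperelliptic automorphisms are not treated here.

Related spaces were shown to be contractible by McCullough--Miller \cite{MM}, Guirardel--Levitt \cite{GL1} and Meucci \cite{Meu}. The plan of choosing a basepoint continuously and deforming every graph into one cone is Skora's \cite{Sko}; see also \cite{Clay,GL1,GL2}. In place of his folding flow, whose continuity is delicate, we use a pushout of graphs in the sense of Stallings \cite{Sta}. This pushout is a version of the geometric approximation of a tree used by Gaboriau--Levitt \cite{GaLe} and Levitt--Paulin \cite{LP}. Its advantage is that it has an explicit length function, from which continuity can be read off.

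\textbf{Outline of paper.} Section~\ref{prelim} recalls the definitions. Section~\ref{decomp} shows how the blocks of a graph can change within a fiber. Section~\ref{glue} constructs the deformation, and Section~\ref{fibers} proves Theorem~\ref{main} and identifies $\pi_1(D)$.

\textbf{Conventions.} We assume $n\ge2$, since $CV_1$ is a point. A connected graph is \emph{2-connected} if it has an edge and no point separates it. A \emph{block} of a graph is a maximal 2-connected subgraph; thus a loop is a block, and a separating edge is not. A finite connected graph is an iterated wedge of its blocks and its separating edges.

\section{Outer space and the period mapping}\label{prelim}

This section fixes notation and lists the standard facts that we use.

\subsection{Outer space}

Let $cv_n$ be the space of finite connected metric graphs $\G$, with all vertices of valence at least three, that are \emph{marked} by an identification of $\pi_1(\G)$ with $F_n$ up to conjugation. Outer space $CV_n$ consists of the graphs of volume one. We write $T$ for the universal cover of $\G$, a tree with metric $d$ on which $F_n$ acts freely. Any marked metric graph, even an infinite one, defines a point of $cv_n$: pass to its core and erase the vertices of valence two.

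We call $\G'$ a \emph{blow-up} of $\G$ if, ignoring metrics, the marked graph $\G$ is obtained from $\G'$ by collapsing a possibly empty forest. The \emph{cone} $C(\G')$ is the convex set of nonnegative length assignments on the edges of $\G'$ whose zero set is a forest. We use the following foundational facts; see \cite{CV}, together with \cite[Section 5]{GL2} for (O2) and \cite{BT} for torsion-freeness in (O3).

\begin{itemize}
\item[(O1)] Collapsing the edges of length zero embeds each cone in $cv_n$. The cones form a locally finite closed cover. In particular, each $\G$ has a neighborhood consisting of blow-ups of $\G$.
\item[(O2)] A map into $cv_n$ is continuous if and only if, for each $g\in F_n$, the length $\|g\|$ of the shortest loop in the free homotopy class of $g$ varies continuously.
\item[(O3)] The group $\Out(F_n)$ acts properly discontinuously on $CV_n$, and the kernel $\calI_n$ of its action on $H_1(F_n)$ is torsion-free. Hence $CV_n\to\calT_n:=CV_n/\calI_n$ is a covering.
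\end{itemize}

\subsection{The period mapping}

Orient the edges of $\G$, and write $\ell(e)$ for the length of $e$ and $\alpha(e)$ for its coefficient in a 1-cycle $\alpha$. The formula
\[ Q_\G(\alpha,\beta)=\sum_e \ell(e)\,\alpha(e)\,\beta(e) \]
defines an inner product on $H_1(\G,\R)=H_1(F_n,\R)$. Scaling it to have determinant one gives $\widehat\Phi(\G)$, and $\Phi$ is the induced map on $\calT_n$. Rescaling graphs identifies the fiber $\widehat\Phi^{-1}(q)\subset CV_n$ with the fiber $Q^{-1}(q)\subset cv_n$, so we study the fibers of $Q$.

Since $Q$ is linear on cones, a fiber meets each cone in a convex set. By (O1), fibers are locally path-connected. Also by (O1), any feature of graphs that is unchanged by blow-ups within a fiber is constant on each component of that fiber.

\section{The blocks of a graph within a fiber}\label{decomp}

The goal of this section is to show that, on a component of a fiber, blocks neither merge nor split, and each block stays in a single cone. The three statements below play the roles of Propositions 3.7 and 3.4 and Lemma 3.8 of \cite{BF}.

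\subsection{Separating pairs of edges}

Let $\G'$ be a blow-up of $\G$ with collapsed forest $\Lambda$, and let $e\subset\Lambda$ be a nonseparating edge of $\G'$. A \emph{partner} of $e$ is an edge outside $\Lambda$ that is crossed by every path in $\G'-e$ joining the endpoints of $e$.

\begin{lemma}\label{partner}
If $Q_\G=Q_{\G'}$, then every such edge $e$ has a partner.
\end{lemma}

\begin{proof}
As in \cite{BF}, we look for two cycles that overlap only in $\Lambda$. In $\G'-e$, give capacity 2 to the edges of $\Lambda$ and capacity 1 to the others. If $e$ has no partner, every cut between its endpoints has capacity at least 2. By the max-flow min-cut theorem \cite{FF}, there is an integral flow of value 2 between these endpoints. This flow contains two paths that share only edges of $\Lambda$, and cross the shared edges in the same direction. Close them up with $e$ to obtain cycles $\alpha$ and $\beta$. Then $Q_{\G'}(\alpha,\beta)\ge\ell(e)>0$. Their images in $\G$ share no edge, so $Q_\G(\alpha,\beta)=0$, a contradiction.
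\end{proof}

\subsection{Persistence of blocks}

\begin{proposition}\label{blocks}
The conjugacy classes in $F_n$ of the fundamental groups of the blocks are constant on each component of a fiber of $Q$.
\end{proposition}

\begin{proof}
It suffices to compare $\G'$ and $\G=\G'/\Lambda$ when $Q_\G=Q_{\G'}$. Collapse the edges of $\Lambda$ one at a time. At each stage, a remaining edge of $\Lambda$ either separates or still has the partner given by Lemma~\ref{partner}, because paths lift through the earlier collapses.

Collapsing a separating edge changes no block. Collapsing an edge $e$ of a block $B$ leaves the other blocks intact, so we need only show that $B/e$ is 2-connected. A separating point of $B/e$ would have to be the image of $e$. The complement in $B$ of the closed edge $e$ would then have at least two components. The closure of each contains both endpoints of $e$, as neither endpoint separates $B$. These endpoints are therefore joined by two edge-disjoint paths in $B-e$, which is impossible since $e$ has a partner.
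\end{proof}

\subsection{Graphs with a single block}

A blow-up of $\G$ replaces each vertex $v$ by a tree. Each edge of this tree partitions the half-edges at $v$ into two parts, both with at least two elements, and these partitions determine the blow-up. Call two partitions at $v$ \emph{nested} if a part of one is contained in a part of the other. As usual for finite trees, a family of such partitions comes from a blow-up exactly when those at each vertex are pairwise nested.

\begin{proposition}\label{onecone}
If a component $X$ of a fiber of $Q$ contains a 2-connected graph, then $X$ lies in a single cone.
\end{proposition}

\begin{proof}
By Proposition~\ref{blocks}, every graph in $X$ has one block. Having no vertex of valence one, it is 2-connected.

Fix $\G\in X$. Let $\G'\in X$ be a blow-up of $\G$, let $e$ be an edge of $\G'$ that collapses to a vertex $v$, and let $m\in\G$ be the midpoint of a partner of $e$. Half-edges at $v$ on opposite sides of $e$ lie in different components of $\G-\{v,m\}$, since a path between them would give a path between the endpoints of $e$ crossing neither $e$ nor its partner. As $\G-v$ is connected, there are exactly two such components. So the partition of $e$ is obtained by cutting $\G-v$ at $m$.

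Any two partitions obtained in this way are nested. Indeed, if $m'\ne m$, then the side of $m$ that misses $m'$ is connected, and so lies in one side of $m'$. Thus the partitions arising from all blow-ups of $\G$ in $X$ together define one blow-up $\G^+$. For each edge of $\G^+$, choose a point of $X\cap C(\G^+)$ at which that edge has positive length. The average of these points lies in $X$, by convexity, and has underlying graph $\G^+$. Hence $\G^+$ is the largest blow-up of $\G$ that occurs in $X$.

If $\G'\in X$ is a blow-up of $\G$, then $\G^+$ and $(\G')^+$ are both blow-ups of $\G'$ and of $\G$, so they are equal by maximality. Therefore $\G^+$ is constant on $X$, and $X\subset C(\G^+)$.
\end{proof}

\section{Gluing the covers of a graph}\label{glue}

In this section we deform $cv_n$ into a space of wedges. Fix a decomposition $F_n=A_1*\dots*A_k$. For $\G\in cv_n$, let $\G_i=T/A_i$ be the cover corresponding to $A_i$, with projection $p_i:T\to\G_i$. Any $y\in T$ identifies $A_i$ with $\pi_1(\G_i,p_i(y))$, by sending $a$ to the image of the arc $[y,ay]$. So for $y_1,\dots,y_k\in T$, the wedge
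\[ W(\G;y_1,\dots,y_k)=\bigvee_{i=1}^k\,(\G_i,p_i(y_i)) \]
is marked by $A_1*\dots*A_k=F_n$, and defines a point of $cv_n$.

\textbf{Basepoints.} Three distinct points of $\partial F_n$ span an infinite tripod in every $T$. We call its central vertex, regarded as a function of $\G$, a \emph{tripod center}. A forest collapse lifts to an equivariant map of trees that takes lines onto lines, and so it preserves tripod centers.

\begin{theorem}\label{deform}
Let $o_1,\dots,o_k$ be tripod centers. There is a homotopy from the identity of $cv_n$ to the map $\G\mapsto W(\G;o_1,\dots,o_k)$ with the following property. If $A_1,\dots,A_k$ are, up to conjugacy, the fundamental groups of the blocks of $\G$, then $Q$ is constant along the track of $\G$.
\end{theorem}

\subsection{Gluing along a ball}

Put $o=o_1$. For $t\in[0,\infty]$, let $K\subset T$ be the closed ball of radius $t$ about $o$, and define
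\[ G_t=(\G_1\sqcup\dots\sqcup\G_k)\big/\big(p_i(x)\sim p_j(x)\text{ for all }x\in K\text{ and all }i,j\big). \]
After subdividing $\G$, we may assume that $K$ is a subgraph of $T$. Then $G_t$ is a metric graph, based at the image of $o$, and the covering maps induce a map $G_t\to\G$ that is isometric on each edge. We have $G_0=W(\G;o,\dots,o)$, and $G_\infty=\G$ because the $A_i$ generate $F_n$.

\begin{lemma}\label{formula}
The map $G_t\to\G$ is an isomorphism on fundamental groups, and so marks $G_t$. Let $g\ne1$ have normal form $a_1\cdots a_m$ in $A_1*\dots*A_k$, and put $g_j=a_1\cdots a_j$. The shortest based loop in $G_t$ representing $g$ has length
\begin{equation}\label{length}
|g|_t=\min\Big\{\sum_{j=1}^m d(w_{j-1},w_j)\ :\ w_j\in T,\ \ w_0=o,\ \ w_m=go,\ \ d(w_j,g_jo)\le t\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a based edge loop in $G_t$, and lift each of its edges to one of the $\G_i$. The end of each lift is related to the start of the next by a finite chain of the defining identifications. So, allowing constant paths, $\gamma$ is a concatenation $\gamma_1\cdots\gamma_r$ in which $\gamma_j$ comes from a path in a single cover $\G_{i_j}$. This path runs from $p_{i_j}(x_{j-1})$ to $p_{i_j}(x_j)$, where $x_j\in K$ and $x_0=x_r=o$. It lifts to a path in $T$ from $x_{j-1}$ to $b_jx_j$, for some $b_j\in A_{i_j}$.

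The arc $[o,x_j]$ lies in $K$, so it has the same image in $G_t$ through every cover. Inserting these arcs and their reverses turns $\gamma$ into a product of based loops in the covers, representing $b_1,\dots,b_r$. Thus $A_1*\dots*A_k\to\pi_1(G_t)$ is onto. Its composite with $\pi_1(G_t)\to\pi_1(\G)$ is the identity of $F_n$, so both maps are isomorphisms.

Suppose that $\gamma$ represents $g$, so that $g=b_1\cdots b_r$, and put $w_j=b_1\cdots b_jx_j$. Then $d(w_j,b_1\cdots b_jo)\le t$, and $\gamma$ has length at least $\sum_j d(w_{j-1},w_j)$. If $b_j$ and $b_{j+1}$ lie in a common factor, replace them by their product and omit $w_j$. This does not increase the sum, and repeating it leads to the normal form of $g$. So the length of $\gamma$ is at least the minimum in \eqref{length}.

Conversely, given points $w_j$ as in \eqref{length}, the points $x_j=g_j^{-1}w_j$ lie in $K$. Project each arc $[x_{j-1},a_jx_j]$ to the cover whose group contains $a_j$. These paths join up in $G_t$ to form a based loop that represents $g$ and has length $\sum_j d(w_{j-1},w_j)$.
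\end{proof}

\subsection{Contracting onto wedges}

\begin{proof}[Proof of Theorem~\ref{deform}]
The homotopy has two stages. First follow $G_t$ as $t$ decreases from $\infty$ to $0$. Then follow $W(\G;y_1(s),\dots,y_k(s))$ for $s\in[0,1]$, where $y_i(s)$ moves at constant speed along the arc from $o$ to $o_i$.

\textbf{Continuity.} If $|g|$ denotes the length of the shortest based loop representing $g$ in a graph, then $\|g\|=|g^2|-|g|$. By (O1) and (O2), it is therefore enough to show that $|g|$ is continuous as time varies and $\G$ ranges over one cone $C(\Delta)$. Let $S$ be the universal cover of $\Delta$. Each $\ell\in C(\Delta)$ gives a pseudometric $d_\ell$ on $S$, linear on edges, whose metric quotient is the tree $T$. The tripod centers are fixed vertices of $S$, and on any finite subtree $d_\ell$ depends continuously on $\ell$ in the uniform norm.

For the first stage, let $H\subset S$ be the finite tree spanned by $o,g_1o,\dots,g_mo$. Projection onto $H$ fixes these points and does not increase distances, so in \eqref{length} we may take all $w_j$ in $H$. Suppose that $t$ and $d_\ell|_H$ each change by at most $\varepsilon$. We can restore the constraints in \eqref{length} by moving each $w_j$ at most $2\varepsilon$ towards $g_jo$. Hence the minimum changes by at most $5m\varepsilon$. Once $t$ exceeds the diameter of $H$, the minimum is $d_\ell(o,go)$, which gives continuity at $t=\infty$ as well.

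In the second stage, $|g|$ is the sum over $j$ of $d_\ell(y_i(s),a_jy_i(s))$, where $A_i$ is the factor containing $a_j$. If $d_\ell$ changes by at most $\varepsilon$ on $[o,o_i]$, and $s$ changes by at most $\varepsilon$, then $y_i(s)$ moves by at most $(2+d_\ell(o,o_i))\varepsilon$. So this sum is also continuous.

\textbf{Invariance of the form.} Suppose that $\G$ has blocks $B_1,\dots,B_k$, with $\pi_1(B_i)$ conjugate to $A_i$. Then the core of $\G_i$ maps isomorphically onto $B_i$. The covering maps factor through $G_t$, and distinct blocks share no edge, so these cores embed in $G_t$ as edge-disjoint subgraphs. They clearly do so in every wedge as well. Thus at all times the decomposition $H_1(F_n,\R)=\bigoplus_i H_1(A_i,\R)$ is orthogonal, and the form on the $i$th summand is $Q_{B_i}$.
\end{proof}

\section{The fibers of the period mapping}\label{fibers}

We now apply the deformation of Section~\ref{glue} to the blocks studied in Section~\ref{decomp}.

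\begin{theorem}\label{contractible}
Every component $X$ of a fiber $Q^{-1}(q)$ is contractible.
\end{theorem}

\begin{proof}
By van Kampen's theorem, the blocks of one graph in $X$ give a decomposition $F_n=A_1*\dots*A_k$. By Proposition~\ref{blocks}, every $\G\in X$ has blocks $B_1(\G),\dots,B_k(\G)$ whose fundamental groups are conjugate to $A_1,\dots,A_k$. Identify $B_i(\G)$ with the core of $\G_i$, so that it is marked by $A_i$.

Suppose that $A_i$ has rank at least two. By (O2), $\G\mapsto B_i(\G)$ is a continuous map from $X$ to the unnormalized outer space of $A_i$. Its image is connected, consists of 2-connected graphs, and has constant form. By Proposition~\ref{onecone}, the image lies in one cone $C(\Delta_i)$. Let $o_i$ be the tripod center of three points of $\partial A_i$, and base $\Delta_i$ using the tripod center of the same three points in its universal cover.

If $A_i$ is cyclic, let $\Delta_i$ be a based circle marked by $A_i$. Let $o_i$ be the tripod center of the two points of $\partial A_i$ and any third point of $\partial F_n$.

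In both cases $p_i(o_i)$ lies in $B_i(\G)$, and the based marked graph $(B_i(\G),p_i(o_i))$ is a forest collapse of $\Delta_i$. This holds in the first case because collapses preserve tripod centers, and in the second because all basepoints of a marked circle are equivalent under rotation. Hence, for every $\G\in X$, the wedge $W(\G;o_1,\dots,o_k)$ lies in the cone of the fixed marked graph $\Delta=\Delta_1\vee\dots\vee\Delta_k$.

The homotopy of Theorem~\ref{deform} moves $X$ within $Q^{-1}(q)$, hence within $X$, and ends in the convex set
\[ Y=C(\Delta)\cap Q^{-1}(q). \]
Since $Y$ is connected and meets $X$, it lies in $X$. So the identity map of $X$ is nullhomotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D$ be a component of $\Phi^{-1}(q)$. By (O3), the map $Q^{-1}(q)\cong\widehat\Phi^{-1}(q)\to\Phi^{-1}(q)$ is a covering of locally path-connected spaces. So $D$ is covered by a component $X$ of $Q^{-1}(q)$. As $X$ is contractible, $D$ is aspherical. A loop in $D$ that is nullhomotopic in $\calT_n$ has only closed lifts to $CV_n$, and therefore lifts to a loop in $X$. That loop contracts in $X$, so the original loop contracts in $D$.
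\end{proof}

The proof also recovers the fundamental group of $D$, which is described in \cite[Theorem 5.1]{BF} in terms of partial conjugations.

\begin{corollary}
With $A_1,\dots,A_k$ as above, $\pi_1(D)$ is isomorphic to the group $P\le\Out(F_n)$ of classes of automorphisms that restrict on each $A_i$ to conjugation by some element of $F_n$.
\end{corollary}

\begin{proof}
The group $\pi_1(D)$ is the stabilizer of $X$ in $\calI_n$. Let $\phi\in P$ and $\G\in X$. Then $\phi\in\calI_n$, and $\phi\cdot\G$ has the same marked blocks as $\G$. The homotopy of Theorem~\ref{deform} therefore joins $\phi\cdot\G$ to $Y$ within the fiber, so $\phi$ preserves $X$.

Conversely, suppose that $\phi\in\calI_n$ preserves $X$. It permutes the conjugacy classes of the $A_i$, and fixes each because it is trivial on homology. So it induces $\phi_i\in\Out(A_i)$, again trivial on homology. If $A_i$ is cyclic, then $\phi_i=1$. Otherwise, $\phi_i$ permutes the marked graphs $B_i(\G)$ with $\G\in X$. Ignoring metrics, there are finitely many of these, as they are collapses of $\Delta_i$. By (O3), $\phi_i$ has finite order and hence is trivial. Thus $\phi\in P$.
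\end{proof}

\end{document}
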